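\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title{Endpoint extrapolation for vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry the rescaled extrapolation theorem of Amenta, Lorist and Veraar to the critical exponent $p_0$. Weak type estimates for $A_1$ weights pass to every Banach function space whose $p_0$-concavification is $\UMD$, with no loss in the dependence on the weight, and so do modular and two-weight Fefferman--Stein estimates. For stronger Lorentz estimates the second index is multiplied by a concavity exponent of the space, and this is sharp when $p_0\geq2$.
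\end{abstract}

\keywords{extrapolation, weak type estimates, Muckenhoupt weights, UMD, Banach function spaces, Lorentz spaces}
\subjclass[2020]{Primary: 42B25; Secondary: 42B20, 46E30}

\maketitle

\section{Introduction}

Weighted inequalities are a main source of estimates for functions with values in a Banach function space $X$. The link between the two is the lattice maximal operator, which is bounded when $X$ has the $\UMD$ property \cite{Bou,RdF}. Rubio de Francia used it to extend to such spaces any operator that is bounded for all Muckenhoupt weights \cite[Theorem 5]{RdF}. Amenta, Lorist and Veraar \cite[Theorem 1.1]{ALV} found a rescaled form of this principle. If $T$ is bounded on $L^p(w)$ for all $p>p_0$ and $w\in A_{p/p_0}$, and the concavification $X^{p_0}$ is $\UMD$, then
\[
 \wt Tf(x,\omega):=T\bigl(f(\cdot,\omega)\bigr)(x)
\]
is bounded on $L^p(w;X)$ for the same $p$ and $w$.

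Our main result covers the missing exponent $p=p_0$. We write $\Sigma(\RR^d)$ for the simple functions with bounded support and $M$ for the Hardy--Littlewood maximal operator.

\begin{thm}\label{thm:main}
Let $p_0\in(0,\infty)$ and let $X$ be a Banach function space with $X^{p_0}\in\UMD$. There is a constant $C=C(X,p_0,d)$ such that the following holds for every $T\colon\Sigma(\RR^d)\to L^0(\RR^d)$ with
\begin{equation}\label{eq:T}
 |Tf-Tg|\leq|T(f-g)|,\qquad f,g\in\Sigma(\RR^d).
\end{equation}
\begin{enumerate}[(i)]
\item If $T$ is bounded from $L^{p_0}(w)$ to $L^{p_0,\infty}(w)$ for each $w\in A_1$, then
\[
 \phi_T(t):=\sup\bigl\{\nrm{T}_{L^{p_0}(v)\to L^{p_0,\infty}(v)}:[v]_{A_1}\leq t\bigr\}
\]
is finite for all $t\geq1$, and for all $w\in A_1$ and $f\in L^{p_0}(w;X)$,
\[
 \nrm{\wt Tf}_{L^{p_0,\infty}(w;X)}\leq C\,\phi_T\bigl(C[w]_{A_1}\bigr)\nrm{f}_{L^{p_0}(w;X)}.
\]
\item If $\nrm{Tf}_{L^{p_0,\infty}(w)}\leq\nrm{f}_{L^{p_0}(Mw)}$ for all weights $w$ and $f\in\Sigma(\RR^d)$, then for all weights $w$ and $f\in L^{p_0}(Mw;X)$,
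\[
 \nrm{\wt Tf}_{L^{p_0,\infty}(w;X)}\leq C\nrm{f}_{L^{p_0}(Mw;X)}.
\]
\end{enumerate}
\end{thm}

Since the scalar estimate is a special case of the $X$-valued one, the bound in (i) is optimal up to the value of $C$. The assumption on $X$ is necessary when $p_0\geq1$ (Proposition \ref{prop:nec}). Applied at exponents slightly above $p_0$, the theorem gives back \cite[Theorem 1.1]{ALV} (Remark \ref{rmk:ALV}). We derive it from a result for pairs of functions, Theorem \ref{thm:pairs}, which also transfers modular and restricted weak type estimates without loss.

The theorems of \cite{ALV,RdF} have been extended to a multilinear limited range setting \cite{LN19}, quantified in the $\UMD$ constant \cite{KLW}, and placed in a general theory of extrapolation to function spaces \cite{Nie}. As far as we know, none of these results reaches $L^{p_0}(w;X)$ for general $X$. Their duality argument would need the lattice maximal operator on $L^\infty(\RR^d;(X^{p_0})')$, and it is unbounded already on $L^\infty(\RR^d;\ell^2)$. Vector-valued endpoint estimates have instead been proved for particular operators, such as $M$ \cite{FS,Per}, or from an additional hypothesis, such as a Coifman--Fefferman inequality \cite{CMP04} or sparse domination \cite{LN22}. The last two methods return the weighted bounds of the dominating object, which may be worse than those of $T$. For instance, the Hilbert transform admits both kinds of domination but fails the estimate in (ii) for $p_0=1$ \cite{RT}. Scalar consequences of the hypothesis in (i) are studied in \cite{BC}.

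Suppose now that $T$ maps $L^{p_0}(w)$ into itself, or into a Lorentz space $L^{p_0,b}(w)$ with $b<\infty$. Then $\wt T$ need not do the same, and the size of the loss depends on the concavity of $X$. Following \cite{LN19}, for $p_0<q<\infty$ we write $X\in\UMD_{p_0,q}$ if $X$ is $p_0$-convex and $((X^{p_0})')^{(q/p_0)'}\in\UMD$. For $X=\ell^r$ this means $p_0<r<q$. Every $X$ in Theorem \ref{thm:main} belongs to $\UMD_{p_0,q}$ for some $q$.

\begin{thm}\label{thm:lorentz}
Let $1\leq p_0\leq b<\infty$, $p_0<q<\infty$ and $X\in\UMD_{p_0,q}$. Let $T$ be as in Theorem \ref{thm:main}(i), with $|T(\lambda f)|=|\lambda||Tf|$ for $\lambda\in\CC$. If $T$ is bounded from $L^{p_0}(w)$ to $L^{p_0,b}(w)$ for some $w\in A_1$, then
\[
 \wt T\colon L^{p_0}(w;X)\to L^{p_0,\,bq/p_0}(w;X)
\]
is bounded. For $p_0\geq2$ the index $bq/p_0$ cannot be lowered, even if the scalar Lorentz estimate holds for all $w\in A_1$.
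\end{thm}

This is proved in Section \ref{sec:lorentz}. We do not determine the best index for $p_0<2$. In Section \ref{sec:LPR} we apply Theorem \ref{thm:main} to the Littlewood--Paley--Rubio de Francia operators that motivated \cite{ALV}.

\subsection*{Notation}
Cubes have sides parallel to the axes, and $3Q$ is the concentric triple of $Q$. We write $\av{f}_Q$ for the Lebesgue average and $\av{f}^w_Q:=w(Q)^{-1}\int_Qfw$. Integrals without a domain are over $\RR^d$, and $L^0_+$ denotes the nonnegative measurable functions. All constants may depend on $d$.

\section{Preliminaries}

\subsection{Banach function spaces}
Let $(\Omega,\mu)$ be $\sigma$-finite. As in \cite{ALV}, a Banach function space is a normed ideal $X\subset L^0(\Omega)$ that has the Fatou property and contains a strictly positive function. Its K\"othe dual is $X'$. For $s>0$ the space $X^s$ has quasinorm $\nrm{\xi}_{X^s}:=\nrm{|\xi|^{1/s}}_X^s$, and $X_0\cdot X_1$ denotes the space of pointwise products. For $0<\theta<1$ we have
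\begin{equation}\label{eq:products}
 (X^\theta)'=(X')^\theta\cdot(L^1)^{1-\theta},\qquad [X_0,X_1]_\theta=X_0^{1-\theta}\cdot X_1^\theta,
\end{equation}
the second identity for reflexive $X_0,X_1$; see \cite{Loz} and \cite{Cal}.

For $f\in L^0(\RR^d\times\Omega)$ we write $\nrm{f}_X$ for the measurable function $x\mapsto\nrm{f(x,\cdot)}_X\in[0,\infty]$, and use it to define $L^p(w;X)$ and $L^{p,b}(w;X)$. If $X$ is order continuous these are the usual spaces of strongly measurable functions. The K\"othe dual of $L^p(w;X)$ is $L^{p'}(w;X')$.

The measurability of $\wt Tf$, which is assumed in \cite{ALV}, is automatic in Theorem \ref{thm:main}. Indeed, let $f=\sum_{k=1}^n\ind_{A_k}\xi_k\in\Sigma(\RR^d;X)$. By \eqref{eq:T} and the unweighted weak type estimate, $z\mapsto T(\sum_kz_k\ind_{A_k})$ is continuous in measure on $\CC^n$. It therefore has a jointly measurable version, into which we substitute $z=(\xi_k(\omega))_k$.

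\subsection{Muckenhoupt weights}
The supremum defining $Mf(x)$ is taken over all open cubes containing $x$. By a \emph{weight} we mean a measurable function $w$ with $w>0$ and $Mw<\infty$ a.e. We put $[w]_{A_1}:=\nrm{Mw/w}_\infty$, and refer to \cite{CMP11} for the classes $A_p$. For a weight $w$ and $K\geq1$ let
\[
 \mc U_K(w):=\bigl\{u\in L^0(\RR^d):u>0\text{ and }M(uw)\leq Ku\,Mw\text{ a.e.}\bigr\}.
\]
For $u\in\mc U_K(w)$ the function $uw$ is a weight, and
\begin{equation}\label{eq:uw}
 [uw]_{A_1}\leq K[w]_{A_1}.
\end{equation}

Fix $3^d$ dyadic grids such that every cube $Q$ lies in a cube $R$ from one of them with $|R|\leq6^d|Q|$ (see \cite[Section 3.2]{HNVW}), and let $\mc D$ be their union. For a measurable set $S\subset\RR^d$ define
\[
 M^w_Sf(x):=\sup\bigl\{\av{|f|}^w_R:R\in\mc D,\ x\in R,\ R\cap S\neq\emptyset\bigr\},\qquad M^w:=M^w_{\RR^d}.
\]
By martingale convergence and Doob's inequalities, $|f|\leq M_S^wf$ a.e.\ on $S$, and
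\begin{equation}\label{eq:doob}
 \nrm{M^w}_{L^1(w)\to L^{1,\infty}(w)}\leq3^d,\qquad\nrm{M^w}_{L^p(w)\to L^p(w)}\leq3^dp'\quad(1<p<\infty).
\end{equation}
If $\mc A$ is a finite family of cubes from one grid and $R\in\mc A$, we let $R^\flat$ be $R$ with all smaller cubes of $\mc A$ removed. The sets $R^\flat$ are disjoint, and $R$ is the union of the $P^\flat$ with $P\in\mc A$, $P\subset R$.

\subsection{The $\UMD$ property}
A Banach space $X$ is $\UMD$ exactly when the Hilbert transform is bounded on $L^p(\RR;X)$ for some, equivalently all, $p\in(1,\infty)$. Such spaces are reflexive and their duals are $\UMD$ \cite{HNVW}. The notation $X^s\in\UMD$ includes the requirement that $X^s$ be a Banach function space. We use two results about a $\UMD$ Banach function space $X$:
\begin{enumerate}[(a)]
\item $\wt M$ is bounded on $L^p(\RR;X)$ for $1<p<\infty$ \cite{Bou,GMT,RdF};
\item there is $\varepsilon>0$ such that $X^s\in\UMD$ for $0<s<1+\varepsilon$ \cite[Theorem 4]{RdF}.
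\end{enumerate}
The first has the following known consequence.

\begin{prop}\label{prop:doob}
Let $X$ be a $\UMD$ Banach function space and $p\in(1,\infty)$. Then $\wt M^w$ is bounded on $L^p(w;X)$, uniformly over all weights $w$.
\end{prop}

\begin{proof}
By the Fatou property it suffices to treat a finite family $\mc A$ from one grid. Listing $\mc A$ in depth-first order, choose disjoint intervals $J_R\subset\RR$ of length $w(R^\flat)$ such that $\bigcup_{P\subset R}J_P$ is an interval for each $R\in\mc A$. Put $F:=\sum_R\ind_{J_R}\av{|f|}^w_{R^\flat}$, omitting null sets. Then $\nrm{F}_{L^p(\RR;X)}\leq\nrm{f}_{L^p(w;X)}$. On $R^\flat$ the maximal function over $\mc A$ equals $\max_{P\supset R}\av{|f|}_P^w$, which is at most $\wt MF$ a.e.\ on $J_R$. Now use (a).
\end{proof}

\section{Extrapolation}

The following theorem involves an auxiliary function $\sigma$. Taking $\sigma=1$ gives $L^p$ estimates for $p>p_0$, while absorbing the size of $g$ into $\sigma$ gives endpoint estimates.

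\begin{thm}[Localised extrapolation]\label{thm:pairs}
Let $0<a\leq p_0<p<\infty$, put $\Theta(t):=\max\{t^a,t^{p_0}\}$, and let $X$ be a Banach function space with $X^{p_0}\in\UMD$. There is $K=K(X,a,p_0,p)$ with the following property. Let $w$ be a weight, $\sigma\in L^0_+(\RR^d)$ and $f,g\in L^0_+(\RR^d\times\Omega)$. Suppose that for a.e.\ $\omega$,
\begin{equation}\label{eq:hyp}
 \int_{\{f(\cdot,\omega)>\lambda\}}uw\leq\int\Theta\Bigl(\frac{g(\cdot,\omega)}{\lambda}\Bigr)\sigma uw\qquad\text{for all }\lambda>0,\ u\in\mc U_K(w).
\end{equation}
Then
\begin{equation}\label{eq:local}
 \int_{\{M^w\sigma\leq1\}}\nrm{f}_X^p\,w\leq K\int\nrm{g}_X^p\,\sigma w.
\end{equation}
In particular, if $\nrm{g}_X\leq1$, then
\begin{equation}\label{eq:weak}
 w\bigl(\nrm{f}_X>1\bigr)\leq(K+3^d)\int\sigma w.
\end{equation}
\end{thm}

The proof rests on four lemmas. Their constants do not depend on $w$ because, as in \cite{Ler}, we only use maximal operators adapted to the measure $w\,dx$.

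\begin{lem}\label{lem:layer}
For a weight $w$, a measurable set $S$, $g,u\in L^0_+(\RR^d)$ and $t>0$,
\[
 \int g\,(M_S^wu)^t\,w\leq3^d\int M_S^wg\,(M_S^wu)^t\,w.
\]
\end{lem}

\begin{proof}
We have $\int_Ogw\leq\int_OM_S^wg\,w$ when $O\in\mc D$ meets $S$. Passing to maximal cubes, and then to increasing limits, we get the same for any union $O$ of such cubes from one grid. The set $\{M_S^wu>\lambda\}$ is the union of $3^d$ sets of this kind. Add the inequalities and integrate against $t\lambda^{t-1}\,d\lambda$.
\end{proof}

The next proof replaces a function by a version of the good part in the nondoubling Calder\'on--Zygmund decomposition of \cite{LMP}.

\begin{lem}\label{lem:good}
Let $X$ be a $\UMD$ Banach function space, $p\in(1,\infty)$, $w$ a weight, $\sigma\in L^0_+(\RR^d)$ and $S:=\{M^w\sigma\leq1\}$. Then for $g\in L^0_+(\RR^d\times\Omega)$,
\[
 \nrm{\wt M_S^w(\sigma g)}_{L^p(w;X)}\lesssim_{X,p}\nrm{g}_{L^p(\sigma w;X)}.
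\]
\end{lem}

\begin{proof}
Note that $M^w_S\sigma\leq1$ everywhere. We may assume that the right-hand side is finite, and restrict the supremum to a finite family $\mc A$ of cubes from one grid, all meeting $S$. Put
\[
 G:=\sum_{R\in\mc A}\frac{\ind_R}{w(R)}\int_{R^\flat}\sigma gw.
\]
Then $\av{\sigma g}_R^w\leq\av{G}_R^w$ for $R\in\mc A$, so by Proposition \ref{prop:doob} it suffices to estimate $\nrm{G}_{L^p(w;X)}$. For $0\leq h\in L^{p'}(w)$,
\[
 \int\nrm{G}_Xhw\leq\sum_{R\in\mc A}\av{h}_R^w\int_{R^\flat}\nrm{g}_X\sigma w\leq\nrm{g}_{L^p(\sigma w;X)}\nrm{M_S^wh}_{L^{p'}(\sigma w)}.
\]
By Lemma \ref{lem:layer} and \eqref{eq:doob}, $\int\sigma(M_S^wh)^{p'}w\leq3^d\int(M^wh)^{p'}w\lesssim_p\int h^{p'}w$.
\end{proof}

The third lemma is Rubio de Francia's iteration, run only over the cubes that meet the support of the initial function. The remaining cubes are handled by a classical observation (cf.\ \cite{FS,Per}): a maximal function is almost constant on cubes away from the support.

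\begin{lem}\label{lem:iter}
Let $w$ be a weight and $Z$ a Banach function space over $\RR^d$ on which $M^w$ has norm at most $B$, where $B\geq1$. Let $0\leq h\in Z$ be nonzero and vanish outside a measurable set $S$. Then there is $u\in\mc U_K(w)$, with $K=2\cdot18^dB$, such that
\[
 \nrm{u}_Z\leq2\nrm{h}_Z,\qquad h\leq u\leq h+\tfrac1{2B}M_S^wu.
\]
\end{lem}

\begin{proof}
For an open cube $Q$ put $m_Q:=\sup_{P\supset Q}\av{w}_P$, so that $\av{w}_Q\leq m_Q\leq\inf_QMw$. Define
\[
 N_Qu:=\frac{\av{|u|w}_Q}{m_Q},\qquad Nu(x):=\sup\{N_Qu:x\in Q,\ Q\cap S\neq\emptyset\}.
\]
Covering $Q$ by a cube of $\mc D$ shows that $Nu\leq6^dM_S^wu$. Hence, with $\kappa:=2\cdot6^dB$, the map $u\mapsto h+\kappa^{-1}Nu$ has Lipschitz constant at most $1/2$ on $Z$. Its fixed point $u$ satisfies the two displayed estimates of the lemma, and $u\geq\kappa^{-1}Nh>0$.

We claim that $N_Qu\leq3^dNu(x)$ for \emph{every} open cube $Q\ni x$. Since $m_{3P}\leq m_P$, we have $N_Pu\leq3^dN_{3P}u$ for all $P$. This proves the claim if $3Q$ meets $S$. Otherwise, any cube $P$ meeting both $Q$ and $S$ is larger than $Q$, so $x\in3P$. Thus $Nu\leq3^dNu(x)$ on $Q$. As $h=0$ on $Q$, we get $u\leq3^dNu(x)$ a.e.\ on $Q$, and the claim follows from $\av{w}_Q\leq m_Q$.

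Consequently $M(uw)\leq3^dNu\cdot Mw\leq3^d\kappa\,u\,Mw$ a.e.
\end{proof}

\begin{lem}\label{lem:key}
Let $q\in(1,\infty)$ and $D\geq1$. There is $K=K(q,D)$ with the following property. Let $w$ be a weight, $E$ a measurable set and $g\in L^0_+(\RR^d)$, and suppose that $\int_Euw\leq\int guw$ for all $u\in\mc U_K(w)$. Then for every a.e.\ positive and finite $U$ with $M^wU\leq DU$,
\[
 \int_EUw\leq(2+3^d)^q\int\min\{1,M_E^wg\}^q\,Uw.
\]
\end{lem}

\begin{proof}
The function $W:=Uw$ is a weight, since $MW\leq6^dM^wU\cdot Mw$. Define $Z$ by $\nrm{u}_Z:=\nrm{u/U}_{L^{q'}(W)}$. From $\av{u}_R^w=\av{U}_R^w\av{u/U}_R^W$ we get $M^wu\leq DU\,M^W(u/U)$. By \eqref{eq:doob} we may therefore use Lemma \ref{lem:iter} with $B=3^dqD$, and this fixes $K$.

Put $m:=\min\{1,M_E^wg\}$. Let $S$ be a bounded subset of $E\cap\{M_E^wg\leq1\}$ with positive measure. Every $R\in\mc D$ meeting $S$ has $\av{g}_R^w\leq1$. Hence $M_S^wg\leq m$ everywhere, and $g\leq m$ a.e.\ on $S$. Take $u$ from Lemma \ref{lem:iter} with $h=U\ind_S$, so that $\nrm{h}_Z=W(S)^{1/q'}$. By the hypothesis, Lemma \ref{lem:layer} and H\"older's inequality,
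\begin{align*}
 W(S)\leq\int guw&\leq\int ghw+\frac1{2B}\int g\,M_S^wu\,w\\
 &\leq\int m\Bigl(h+\frac{3^d}{2B}M^wu\Bigr)w\leq(1+3^d)\nrm{m}_{L^q(W)}W(S)^{1/q'}.
\end{align*}
Thus $W(S)\leq(1+3^d)^q\int m^qW$, and the same bound follows for $E\cap\{M_E^wg\leq1\}$. On the rest of $E$ we have $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Estimate \eqref{eq:weak} follows from \eqref{eq:local}, Chebyshev's inequality and \eqref{eq:doob}, so we prove \eqref{eq:local}.

\textbf{Step 1:} $p_0=1$. Put $S:=\{M^w\sigma\leq1\}$ and $H:=\wt M_S^w(\sigma g)$. By Proposition \ref{prop:doob} there is $D\geq2$, independent of $w$, such that $\wt M^w$ has norm at most $D/2$ on $L^{p'}(w;X')$. Given $h\geq0$ in the unit ball of this space, let
\[
 U:=\sum_{n\geq0}D^{-n}(\wt M^w)^nh.
\]
Then $h\leq U$, $\nrm{U}_{L^{p'}(w;X')}\leq2$ and $\wt M^wU\leq DU$. For a.e.\ $\omega$, the function $U(\cdot,\omega)$ is either zero a.e., or positive and finite a.e. Fix an $\omega$ of the second kind for which \eqref{eq:hyp} holds, and drop it from the notation.

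If $R\in\mc D$ meets $S$, then $\av{\sigma}_R^w\leq1$, so $\av{\sigma g^a}_R^w\leq(\av{\sigma g}_R^w)^a$ by H\"older's inequality. Therefore
\[
 \min\bigl\{1,M_S^w\bigl(\sigma\Theta(g/\lambda)\bigr)\bigr\}\leq\min\bigl\{1,H/\lambda+(H/\lambda)^a\bigr\}\leq2\min\{1,H/\lambda\}^a.
\]
We take $K$ at least as large as the constant of Lemma \ref{lem:key} for $q=2/a$. Applying that lemma to $E=S\cap\{f>\lambda\}$ gives
\[
 \int_{S\cap\{f>\lambda\}}Uw\lesssim_a\int\min\{1,H/\lambda\}^2\,Uw.
\]
Since $\int_0^\infty\min\{1,H/\lambda\}^2\,d\lambda=2H$, integration in $\lambda$ yields $\int_SfUw\lesssim_a\int HUw$. We now integrate in $\omega$ and use Lemma \ref{lem:good}:
\[
 \int_\Omega\int_Sfhw\,dx\,d\mu\lesssim_a\nrm{H}_{L^p(w;X)}\nrm{U}_{L^{p'}(w;X')}\lesssim_{X,p}\nrm{g}_{L^p(\sigma w;X)}.
\]
The supremum over $h$ gives \eqref{eq:local}, after enlarging $K$.

\textbf{Step 2:} arbitrary $p_0$. Apply Step 1 with $f^{p_0}$, $g^{p_0}$, $X^{p_0}$, $a/p_0$ and $p/p_0$ in place of $f$, $g$, $X$, $a$ and $p$.
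\end{proof}

We now specialise $\sigma$.

\begin{cor}\label{cor:end}
Let $0<a\leq p_0<\infty$ and $X^{p_0}\in\UMD$. Let $\phi\colon[1,\infty)\to[0,\infty)$ be nondecreasing, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(st)\leq C_\Phi\max\{s^a,s^{p_0}\}\Phi(t)$ for $s,t\geq0$. Consider the following properties of a pair $F,G\in L^0_+(\RR^d)$:
\begin{enumerate}[(i)]
\item $w(F>\lambda)\leq\phi([w]_{A_1})\int\Phi(G/\lambda)\,w$ for all $\lambda>0$ and $w\in A_1$;
\item $w(F>\lambda)\leq\int\Phi(G/\lambda)\,Mw$ for all $\lambda>0$ and all weights $w$;
\item $\nrm{F}_{L^{p_0,\infty}(w)}\leq\phi([w]_{A_1})\nrm{G}_{L^{p_0,a}(w)}$ for all $w\in A_1$.
\end{enumerate}
Let $f,g\in L^0_+(\RR^d\times\Omega)$ with $\nrm{g}_X<\infty$ a.e. If one of these properties holds for $(f(\cdot,\omega),g(\cdot,\omega))$ for a.e.\ $\omega$, then it holds for $(\nrm{f}_X,\nrm{g}_X)$ with an extra factor $C$ on the right, and with $\phi(C[w]_{A_1})$ in place of $\phi([w]_{A_1})$. Here $C=C(X,a,p_0,C_\Phi)$.
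\end{cor}

\begin{proof}
All three properties are invariant under multiplying the pair by a positive number, so it suffices to bound $w(\nrm{f}_X>1)$. Put $\rho:=\nrm{g}_X$ and $\gamma:=g/\rho$, with $0/0=0$. We use \eqref{eq:weak} for the pair $(f,\gamma)$. Note that $\Phi(g/\lambda)\leq C_\Phi\Theta(\gamma/\lambda)\Phi(\rho)$. Hence \eqref{eq:hyp} holds in case (i) with $\sigma=C_\Phi\phi(K[w]_{A_1})\Phi(\rho)$, by \eqref{eq:uw}. In case (ii) it holds with $\sigma=C_\Phi K\Phi(\rho)Mw/w$.

For (iii) we rescale to $p_0=1$ and use the equivalent quasinorm $\nrm{G}_{L^{1,a}(v)}^a=\sum_{l\in\ZZ}(2^lv(G>2^l))^a$. By (b) there is $s>1$ with $X^s\in\UMD$, so Theorem \ref{thm:pairs} applies with $\Theta(t)=\max\{t^{1/2},t^s\}$. Chebyshev's inequality gives $\nrm{G}_{L^{1,a}(v)}\lesssim\int\Theta(G)v$. Let
\[
 A_k:=\{2^{k-1}<\rho\leq2^k\},\qquad m_k:=2^kw(A_k),\qquad m:=\Bigl(\sum_km_k^a\Bigr)^{1/a}\lesssim\nrm{\rho}_{L^{1,a}(w)}.
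\]
We may assume $m<\infty$, and we discard the $k$ with $m_k=0$. Subadditivity of $t^a$ and H\"older's inequality give, for every weight $v$,
\[
 \nrm{g/\lambda}_{L^{1,a}(v)}\lesssim\Bigl(\sum_k\Bigl(2^k\int_{A_k}\Theta(\gamma/\lambda)v\Bigr)^a\Bigr)^{1/a}\leq\int\Theta(\gamma/\lambda)\sigma_0v,
\]
where $\sigma_0:=\sum_k2^k(m/m_k)^{1-a}\ind_{A_k}$. Since $\int\sigma_0w=m$, we conclude by taking for $\sigma$ a constant multiple of $\phi(K[w]_{A_1})\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:uniform}, applied to the pairs $(\{|Tf|>\lambda\},|f/\lambda|^{p_0})$, shows that $\phi_T$ is finite. For $f\in\Sigma(\RR^d;X)$ both estimates follow from Corollary \ref{cor:end} for $(|\wt Tf|,|f|)$, with $\Phi(t)=t^{p_0}$ and, in case (i), $\phi=\phi_T^{p_0}$. By \eqref{eq:T} the map $\wt T$ is then uniformly continuous for the quasinorms in question, so it extends by density.
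\end{proof}

\begin{rmk}\label{rmk:ALV}
To recover \cite[Theorem 1.1]{ALV}, note that under its hypotheses Theorem \ref{thm:main}(i) applies at every exponent $r>p_0$ close to $p_0$, by (b). Scalar extrapolation \cite[Theorem 3.9]{CMP11} for the pairs $(\lambda^r\ind_{\{\nrm{\wt Tf}_X>\lambda\}},\nrm{f}_X^r)$ shows that $\wt T$ has weak type $(p,p)$ for $p>r$ and $w\in A_{p/r}$. The openness of the $A_p$ condition and Marcinkiewicz interpolation then give the strong type for all $p>p_0$ and $w\in A_{p/p_0}$.
\end{rmk}

\begin{prop}\label{prop:nec}
Let $p_0\geq1$ and $d=1$. If the estimate in Theorem \ref{thm:main}(i) holds on $\Sigma(\RR;X)$ for a Banach function space $X$ and all admissible $T$, then $X^{p_0}\in\UMD$ after an equivalent renorming.
\end{prop}

\begin{proof}
The Hilbert transform $\mc H$ and the operator $f\mapsto M(|f|^{p_0})^{1/p_0}$ are admissible. As in Remark \ref{rmk:ALV}, their extensions are bounded on $L^{2p_0}(\RR;X)$. So $X$ is $\UMD$, and $\wt M$ is bounded on $L^2(\RR;Y)$, where $Y:=X^{p_0}$. Testing $\wt M$ on step functions on $[0,1]$ with values in the unit sphere of $Y$ gives $\nrm{\sum_k|\xi_k|}_Y\lesssim\sum_k\nrm{\xi_k}_Y$. Thus $Y$ has an equivalent lattice norm.

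The Coifman--Fefferman inequality \cite{CF} gives $\int|\mc Hg|^{1/p_0}u\lesssim_K\int(Mg)^{1/p_0}u$ for $g\in\Sigma(\RR)$ and $[u]_{A_1}\leq K$. Apply Theorem \ref{thm:pairs} in the $\UMD$ space $X$, with $\Theta(t)=t$, $w=\sigma=1$ and $p=2p_0$. For $g\in\Sigma(\RR;Y)$ we obtain
\[
 \nrm{\wt{\mc H}g}_{L^2(\RR;Y)}\lesssim\nrm{\wt Mg}_{L^2(\RR;Y)}\lesssim\nrm{g}_{L^2(\RR;Y)}.\qedhere
\]
\end{proof}

\section{Estimates in Lorentz spaces}\label{sec:lorentz}

The estimate in Theorem \ref{thm:lorentz} comes from using \eqref{eq:local} at finitely many levels at once, and interpolating after a change of density.

\begin{proof}[Proof of the estimate in Theorem \ref{thm:lorentz}]
\textbf{Step 1:} factorisation of $X$. By (b) we can write $(X^{p_0})'=Z^t$ with $Z\in\UMD$ and $0<t<1-p_0/q$. In particular $X^{p_0}\in\UMD$. Using (b) again, $(Z')^t=V^{1-\theta}$ with $V\in\UMD$ and $1-t<\theta<1$. Put $Y:=V^{1/p_0}$ and $r:=p_0\theta/(1-t)$. By \eqref{eq:products},
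\[
 X=Y^{1-\theta}\cdot(L^r)^\theta=[Y,L^r]_\theta,\qquad Y^{p_0}\in\UMD,\qquad r>p_0,\qquad\frac\theta r>\frac1q.
\]
Fix $p>r$ so large that
\[
 \delta:=\frac{p_0\theta}{br}-\frac1p>\frac{p_0}{bq}.
\]

\textbf{Step 2:} change of density. Let $f\in\Sigma(\RR^d;X)$ have norm one in $L^{p_0}(w;X)$. Put $\sigma:=\nrm{f}_X^{p_0}$ and $F:=\nrm{\wt Tf}_X$. By Theorem \ref{thm:main}, $F\in L^{p_0,\infty}(w)$. Let $F^*$ be its decreasing rearrangement with respect to $w$. We must bound the numbers $\alpha_k:=2^{k/p_0}F^*(2^k)$ in $\ell^{bq/p_0}(\ZZ)$. By the choice of $\delta$ it suffices to prove
\begin{equation}\label{eq:min}
 \min_{k\in J}\alpha_k\lesssim N^{-\delta}
\end{equation}
for every $J\subset\ZZ$ with $N$ elements.

Let $\tau_k:=3^d2^{2-k}$. We have $w(F\geq F^*(2^k))\geq2^k$, and $w(M^w\sigma>\tau_k)\leq2^{k-2}$ by \eqref{eq:doob}. Going through $J$ in increasing order, we can therefore choose disjoint sets
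\[
 E_k\subset\{F\geq F^*(2^k)\}\cap\{M^w\sigma\leq\tau_k\},\qquad w(E_k)=2^{k-2}.
\]
Put $\tau:=\sum_{k\in J}\tau_k\ind_{E_k}$, and for $\gamma\in\Sigma(\RR^d)$ define
\[
 A\gamma:=\tau^{-1/p_0}\,|T(\sigma^{1/p_0}\gamma)|\quad\text{on }\textstyle\bigcup_kE_k.
\]

\textbf{Step 3:} two estimates for $A$. Let $\gamma\in\Sigma(\RR^d;Y)$. Apply Theorem \ref{thm:pairs} in $Y$, with $a=p_0$ and with $\sigma/\tau_k$ in place of $\sigma$. By \eqref{eq:uw}, its hypothesis holds for the pair $(\ind_{E_k}\wt A\gamma,\ \phi_T(K[w]_{A_1})|\gamma|)$. Hence $\tau_k\int_{E_k}\nrm{\wt A\gamma}_Y^pw\lesssim\int\nrm{\gamma}_Y^p\sigma w$, and summing over $k$ gives
\begin{equation}\label{eq:A1}
 \nrm{\wt A}_{L^p(\sigma w;Y)\to L^p(\tau w;Y)}\lesssim N^{1/p}.
\end{equation}
The same holds with $\CC$ in place of $Y$.

For scalar $\gamma$ put $G:=|T(\sigma^{1/p_0}\gamma)|^{p_0}$. The levels $\lambda^{p_0}\tau_k$ are geometrically separated, so H\"older's inequality in $k$ gives
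\[
 \lambda^{p_0}\int_{\{A\gamma>\lambda\}}\tau w\leq\sum_{k\in J}\lambda^{p_0}\tau_k\,w(G>\lambda^{p_0}\tau_k)\lesssim N^{1-p_0/b}\nrm{G}_{L^{1,b/p_0}(w)}.
\]
By the scalar Lorentz estimate, the last norm is $\lesssim\int|\gamma|^{p_0}\sigma w$. Marcinkiewicz interpolation with the scalar case of \eqref{eq:A1}, followed by Fubini's theorem, yields
\begin{equation}\label{eq:A2}
 \nrm{\wt A}_{L^r(\sigma w;L^r)\to L^r(\tau w;L^r)}\lesssim N^{(1-p_0/b)/r+1/p}.
\end{equation}

\textbf{Step 4:} interpolation. Let $1/s=(1-\theta)/p+\theta/r$ and fix $\gamma_0\in\Sigma(\RR^d;Y\cap L^r)$. On this space $\wt A$ is a seminorm with values in $L^0$. The Hahn--Banach--Kantorovich theorem \cite[Section 1.5]{MN} and complexification give a linear operator $L$ with $|L\gamma|\leq2\wt A\gamma$ for all $\gamma$, and $|L\gamma_0|\geq\wt A\gamma_0$. Complex interpolation of \eqref{eq:A1} and \eqref{eq:A2} for $L$ shows that
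\[
 \nrm{\wt A\gamma_0}_{L^s(\tau w;X)}\lesssim N^{\theta/r-\delta}\nrm{\gamma_0}_{L^s(\sigma w;X)}.
\]
This extends to $\gamma_0\in\Sigma(\RR^d;X)$ by truncating in $\omega$ and using the Fatou property. Take $\gamma_0=f/\nrm{f}_X$, which has norm one. Then $\nrm{\wt A\gamma_0}_X\gtrsim\alpha_k$ on $E_k$, and $\int_{E_k}\tau w=3^d$. So the left-hand side is $\gtrsim N^{1/s}\min_{k\in J}\alpha_k$. Since $1/s\geq\theta/r$, this proves \eqref{eq:min}.
\end{proof}

As $\ell^r\in\UMD_{p_0,q}$ for all $r\in(p_0,q)$, the next result completes the proof of Theorem \ref{thm:lorentz}. It also shows that a finite second index $b$ need not be preserved in any $\ell^r$ with $r>p_0$.

\begin{prop}
Let $2\leq p_0\leq b<\infty$. There is a nonnegative sublinear operator $T$ on $\Sigma(\RR)$, bounded from $L^{p_0}(v)$ to $L^{p_0,b}(v)$ for all $v\in A_1$, such that $\wt T$ is unbounded from $L^{p_0}(\RR;\ell^r)$ to $L^{p_0,c}(\RR;\ell^r)$ whenever $p_0<r<\infty$ and $c<br/p_0$.
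\end{prop}

\begin{proof}
\textbf{Step 1:} construction. Fix $N\geq2$ and put $L:=\lceil N^{p_0/b}\rceil$. We build a tree of intervals with generations $0,\dots,N$ and root $[0,1)$. The children of an interval are the $L$ equal parts of its left half, labelled $1,\dots,L$. Write $j(I)$ for the label of $I$, $\hat I$ for its parent and $I^+$ for its right half. The intervals $I^+$ are disjoint. Let $\Gamma$ be the union of generation $N$, and let $\EE_I$ denote the average over $I\cap\Gamma$. In generation $k$ we have $\rho_I:=|I\cap\Gamma|/|I|=2^{k-N}$. With $e_j(x):=\exp(2\pi ij(2L)^Nx)$, define
\[
 T_Nf:=\sum_{I\neq[0,1)}\rho_I^{1/p_0}\,\EE_I\bigl(f\overline{e_{j(I)}}\bigr)\ind_{I^+}.
\]
The function $f=\ind_\Gamma(e_1,\dots,e_L)$ has norm $2^{-N/p_0}L^{1/r}$ in $L^{p_0}(\RR;\ell^r)$. For $k=1,\dots,N$ we have $\nrm{\wt T_Nf}_{\ell^r}=2^{(k-N)/p_0}$ on a set of measure $2^{-k-1}$. Hence
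\[
 \nrm{\wt T_N}_{L^{p_0}(\ell^r)\to L^{p_0,c}(\ell^r)}\gtrsim N^{1/c-p_0/(br)}.
\]
We will show that $T_N\colon L^{p_0}(v)\to L^{p_0,b}(v)$ is bounded uniformly in $N$. As $L^{p_0,b}$ is normable, $Tf:=\sum_{n\geq1}n^{-2}|T_{2^n}f|$ then has the required properties.

\textbf{Step 2:} a maximal function. Let $\nrm{f}_{L^{p_0}(v)}=1$, and allow constants to depend on $[v]_{A_1}$. All intervals below belong to the tree. Put $v_I:=\max_{J\supset I}\av{v}_J$, so that $v_I\lesssim v$ a.e.\ on $I$. Define $f_j$ and $\bar v$ on $\Gamma$ by $f_j=\EE_I(f\overline{e_j})$ and $\bar v=v_I$ on each $I$ of generation $N$. Since $p_0\geq2$, Bessel's inequality on these intervals gives $\sum_j\int_\Gamma|f_j|^{p_0}\bar v\lesssim1$. Set
\[
 z_j(I):=|\EE_If_j|^{p_0}v_I,\qquad z_j^*(I):=\max_{J\supset I}z_j(J),\qquad Z_j(x):=\max_{I\ni x}z_j(I).
\]
We have $z_j(I)\leq(\EE_I(|f_j|\bar v^{1/p_0}))^{p_0}$. Doob's inequality in $L^{p_0}(\Gamma)$ therefore gives $\sum_j\int_\Gamma Z_j\lesssim1$.

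Let $H:=|T_Nf|^{p_0}$. We must bound $\nrm{H}_{L^{1,b/p_0}(v)}$. With $j=j(I)$,
\begin{equation}\label{eq:H}
 H=\rho_Iz_j(I)/v_I\ \text{ on }I^+,\qquad\int_{I^+}Hv\leq|I\cap\Gamma|\,z_j(I).
\end{equation}
Call $I$ \emph{regular} if $v_I\leq2v_{\hat I}$ and $z_j(I)\leq2z_j^*(\hat I)$ for $j=j(I)$. Write $H=H_0+H_1$, where $H_0$ is the restriction of $H$ to the right halves of the regular intervals.

\textbf{Step 3:} irregular intervals. For $x\in\Gamma$ and each $j$, geometric growth gives
\[
 \sum_{I\ni x:\ v_I>2v_{\hat I}}v_I\leq2\bar v(x),\qquad\sum_{I\ni x:\ z_j(I)>2z_j^*(\hat I)}z_j(I)\leq2Z_j(x).
\]
By \eqref{eq:H}, using Jensen's inequality for intervals of the first kind,
\[
 \int H_1v\leq2\sum_j\int_\Gamma\bigl(|f_j|^{p_0}\bar v+Z_j\bigr)\lesssim1.
\]

\textbf{Step 4:} regular intervals. A regular $I$ is determined by its label $j$ and its parent $J$, and $|I\cap\Gamma|=|J\cap\Gamma|/L$. Thus
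\[
 \int H_0v\leq\frac2L\sum_j\sum_J|J\cap\Gamma|\,z_j^*(J)\leq\frac{2N}L\sum_j\int_\Gamma Z_j\lesssim\frac NL.
\]
Moreover $H_0\leq4\rho_Jz_j^*(J)/v_J$ on $I^+$, and $v(I^+)\leq|J|v_J/L$. Hence
\[
 v(H_0>\lambda)\leq\frac1L\sum_j\sum_{J\in\mc J_j}|J|v_J,\qquad\mc J_j:=\bigl\{J:\lambda|J|v_J<4|J\cap\Gamma|z_j^*(J)\bigr\}.
\]
We have $|J|v_J\lesssim v(J^+)$, and the $J^+$ are disjoint. Passing to the maximal intervals of $\mc J_j$, we find
\[
 \sum_{J\in\mc J_j}|J|v_J\lesssim\sum_{J\text{ maximal}}v(J)\leq\frac4\lambda\sum_{J\text{ maximal}}|J\cap\Gamma|z_j^*(J)\leq\frac4\lambda\int_\Gamma Z_j.
\]
So $\nrm{H_0}_{L^{1,\infty}(v)}\lesssim1/L$, and finally
\[
 \nrm{H}_{L^{1,b/p_0}(v)}\lesssim\nrm{H_1}_{L^1(v)}+\nrm{H_0}_{L^1(v)}^{p_0/b}\nrm{H_0}_{L^{1,\infty}(v)}^{1-p_0/b}\lesssim1+\frac{N^{p_0/b}}L\leq2.\qedhere
\]
\end{proof}

\section{Endpoint estimates of Littlewood--Paley--Rubio de Francia type}\label{sec:LPR}

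Let $\mc I$ be a family of disjoint intervals in $\RR$, let $S_I$ be the Fourier projection onto $I$, and put $\mc S_{\mc I,q}f:=(\sum_{I\in\mc I}|S_If|^q)^{1/q}$. In \cite[Theorem 1.2]{ALV} these operators are bounded on $L^p(w;X)$ for $p>q'$. We can now add $p=q'$. The family $\mc I$ is \emph{well-distributed} if the dilates $\lambda I$ have bounded overlap for some $\lambda>1$.

\begin{thm}
Let $q\in[2,\infty)$ and $X^{q'}\in\UMD$. If $q>2$, assume that $\mc I$ is well-distributed. Then $\mc S_{\mc I,q}$ is bounded from $L^{q'}(w;X)$ to $L^{q',\infty}(w;X)$ for all $w\in A_1$. For $q=2$,
\[
 \nrm{\mc S_{\mc I,2}f}_{L^{2,\infty}(w;X)}\lesssim_X[w]_{A_1}\log^{1/2}\bigl(e+[w]_{A_1}\bigr)\nrm{f}_{L^2(w;X)}.
\]
\end{thm}

\begin{proof}
For $X=\CC$ the first assertion is \cite[Theorem B(ii)]{Kr14}, and the second follows from the main theorem of \cite{DFPR} since $[w]_{A_\infty}\lesssim[w]_{A_1}$. Apply Theorem \ref{thm:main}(i) with $p_0=q'$.
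\end{proof}

For $q=2$ the weak type cannot be replaced by the strong type, even when $X=\CC$ \cite{Kr26,SS}.

\appendix
\section{Uniform dependence on Muckenhoupt characteristics}

The appendix of \cite{ALV} shows that a bound which depends only on the characteristic of the weight may be taken to be monotone. For $A_1$, no information about the bound is needed at all.

\begin{thm}\label{thm:uniform}
Let $\mc F$ be a family of pairs $(E,g)$, where $E\subset\RR^d$ is measurable and $g\geq0$ is bounded with bounded support. Let $N(w)$ be the least constant such that $w(E)\leq N(w)\int gw$ for all $(E,g)\in\mc F$. If $N(w)<\infty$ for each $w\in A_1$, then $N$ is bounded on $\mc W:=\{w:[w]_{A_1}\leq t\}$ for every $t\geq1$.
\end{thm}

\begin{proof}
The set $\mc W\cup\{0\}$ is closed in $L^1_{\mathrm{loc}}$, so $\mc W$ is a Baire space. The sets $\{w\in\mc W:N(w)\leq n\}$ are closed in $\mc W$ by Fatou's lemma. Hence for some $n$ we have $N\leq n$ on a neighbourhood $\mc V$ in $\mc W$ of some $w_0$.

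By homogeneity it suffices to consider $u\in\mc W$ with $u(Q_0)=1$, where $Q_0$ is the unit cube. On every cube $Q\supset Q_0$ we then have $\av{u}_Q\leq t$ and $u\geq(t|Q|)^{-1}$ a.e. Since $\mc W$ is closed under sums and minima,
\[
 w_\varepsilon:=\min\{w_0+\varepsilon u,\ u/\varepsilon\}\in\mc W,\qquad0<\varepsilon<1.
\]
Moreover
\[
 \int_Q|w_\varepsilon-w_0|\leq\varepsilon t|Q|+\int_Q\Bigl(w_0-\frac1{\varepsilon t|Q|}\Bigr)_+,
\]
which tends to zero with $\varepsilon$, uniformly in $u$. So there is one $\varepsilon$ such that $w_\varepsilon\in\mc V$ for all these $u$. From $\varepsilon u\leq w_\varepsilon\leq u/\varepsilon$ we conclude that $N(u)\leq n\varepsilon^{-2}$.
\end{proof}

\end{document}
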